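# A short proof of the universal property of planar aromatic trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof that planar aromatic trees form the free tracial post-Lie–Rinehart algebra. The free edge of a tree is treated as an extra generator, so the map on endomorphisms is an evaluation and there are no relations to check. Derivatives of aromas contribute only finite-rank operators, which the ordinary matrix trace handles. We also determine exactly when the universal map preserves all traces. This requires two identities that do not follow from the usual axioms.

## 1. Introduction

**Previous results.** Planar rooted trees describe the free post-Lie algebra [ML, V]. Fløystad, Manchon and Munthe-Kaas [FMM] introduced tracial pre-Lie–Rinehart algebras and described the free one by aromatic trees. The planar, post-Lie version is due independently to Rahm [R] and to Busnot Laurent, Munthe-Kaas and Venkatesh [BMV, Theorem 4.10].

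The argument in [BMV] is an outline, and refers to [R] for the full proof. It rests on descriptions of two algebras of elementary endomorphisms and on a trace defined by cases. It asserts the existence of a morphism between endomorphism algebras. It does not verify the trace axioms, or the compatibility of the resulting map with anchors and traces.

**What is new.** We prove both that the structure exists and that it is universal. The only substantial result quoted is the description of the free post-Lie algebra. There are two simplifications.

1. A tree with a free edge is an element of the free post-Lie algebra with one more generator ×. Its value at an element Z of any post-Lie algebra is obtained by sending × to Z. One identity, (7) below, then gives compatibility with composition and with the connection.
2. Modulo finite-rank operators, every elementary endomorphism is a combination of these elements. So we need no calculus of aromas with a free edge, and we never determine the algebra of elementary endomorphisms.

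The remaining combinatorics consists of two lemmas of a few lines each.

**The meaning of "morphism".** Morphisms of tracial algebras are not defined in [BMV]. The proof there constructs the morphism that sends each aroma to the corresponding trace. We prove its existence and uniqueness for every target, with no additional hypothesis.

One may ask, as in [FMM], that *all* traces be preserved. Under that reading the statement in [BMV] is false for some targets (Section 4). We give the necessary and sufficient condition for it to hold. The counterexamples concern the definitions in [BMV]; I make no claim about the conventions of [R].

**Credit.** Aromas as a commutator quotient, formula (9), and the first two cases of Lemma 1 follow the pattern of [FMM] and [BMV]. Encoding operators by an extra variable is standard for free algebras over operads; see [D, P]. The structure on A⊗𝔤 below is the action construction of [BLS].

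## 2. Definitions and statement

Let k be a field of characteristic zero and C a nonempty set. (The case of empty C is trivial.)

### Tracial post-Lie–Rinehart algebras

A *post-Lie–Rinehart algebra* (R,K) consists of a commutative unital k-algebra R, a Lie algebra (K,[ , ]) over R, and k-linear operators X▷ on R and on K. These operators depend R-linearly on X∈K and satisfy:

- **(P1)** X▷ is a derivation of the product of R, of the action of R on K, and of the bracket.
- **(P2)** On both R and K, the commutator of X▷ and Y▷ is ⟦X,Y⟧▷, where ⟦X,Y⟧ = X▷Y − Y▷X + [X,Y].

This is the usual reformulation of a Lie–Rinehart algebra, with bracket ⟦ , ⟧, carrying a flat connection with parallel torsion −[ , ]. A post-Lie algebra is the case R=k. A *morphism* is a pair of k-linear maps preserving the unit and all the operations.

For X,Y,Z∈K, f∈R, ω∈Hom_R(K,R) and u∈End_R(K), put

$$dX(Z)=Z\triangleright X,\qquad \delta X(Z)=[X,Z],\qquad df(Z)=Z\triangleright f,$$

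$$(X\otimes\omega)(Z)=\omega(Z)X,\qquad (\nabla_Yu)(Z)=Y\triangleright u(Z)-u(Y\triangleright Z).$$

Rewriting (P1) and (P2) gives

$$d(fX)=f\,dX+X\otimes df,\qquad \delta(fX)=f\,\delta X, \tag{1}$$

$$\nabla_Y\,dX=d(Y\triangleright X)-dX\circ(dY-\delta Y),\qquad \nabla_Y\,\delta X=\delta(Y\triangleright X). \tag{2}$$

A *word* is a nonempty formal product of letters dX and δX; it defines an operator on K. The algebra El(K) of *elementary endomorphisms* is the R-span of these operators. By (2) it is stable under ∇, so it is also the algebra generated by all covariant derivatives of the dX and δX, as in [BMV].

The algebra (R,K) is *tracial* if it is equipped with an R-linear map τ: El(K)→R that is cyclic and invariant:

$$\tau(uv)=\tau(vu),\qquad \tau(\nabla_Yu)=Y\triangleright\tau(u).$$

Given a morphism Φ and a word w, let $w^\Phi$ be the word obtained by replacing each argument X by ΦX. We say that Φ *preserves the trace of w* if $\Phi(\tau w)=\tau(w^\Phi)$. Following [FMM, §2.4], Φ is *tracial* if it preserves the trace of every word.

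### Trees and aromas

Trees are planar, rooted and coloured by C. Forests are ordered products of trees. Write B_c(w) for the tree with root colour c and forest of branches w, extended linearly in w.

Let 𝔤 be the free Lie algebra on the trees, viewed inside the free associative algebra of forests. We use the following published result.

> **Free post-Lie theorem** ([ML]; see also [V]). Left grafting of trees extends uniquely to a post-Lie product ▷ on 𝔤. With this product, 𝔤 is the free post-Lie algebra on C.

For any x∈𝔤, the operator x▷ attaches x as leftmost branches at each vertex in turn. In other words, extending x▷ to forests as a derivation,

$$x\triangleright B_c(w)=B_c(xw+x\triangleright w). \tag{3}$$

For a tree x this is the definition. Induction on bracket length gives the general case: the identity [x,y]▷ = [x▷,y▷] − (x▷y)▷ + (y▷x)▷ yields (3) for [x,y] from (3) for x, y, x▷y and y▷x.

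A forest is *marked* if exactly one vertex has a new colour ×, and that vertex is a leaf. This is the "free edge" of [BMV]. Write m∘y for the result of substituting y for × in m, extended bilinearly. Substitution is associative.

Let V be the span of the marked trees other than × itself. Cutting along the path from the root to × shows that (V,∘) is the free nonunital associative algebra on the trees in which × is a child of the root. *Planar aromas* are the cyclic words in these generators, so they form a basis of V/[V,V]. Write ⟨s⟩ for the class of s∈V, and set

$$A=\operatorname{Sym}(V/[V,V]),\qquad L=A\otimes\mathfrak g .$$

An element x∈𝔤 acts on an aroma by grafting at all vertices other than the marks, and on A as a derivation. For a,b∈A and x,y∈𝔤, define

$$[ax,by]=ab[x,y],\qquad ax\triangleright b=a(x\triangleright b),\qquad ax\triangleright by=a(x\triangleright b)y+ab(x\triangleright y). \tag{4}$$

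Each s∈V acts A-linearly on L by substitution. Call a word *aromatic* if all its arguments lie in 𝔤 and at least one of its letters is a d. We shall see that the traces of these words span exactly the space of aromas.

### The theorem

Consider the following two identities in a tracial algebra:

$$\tau(X\otimes df)=X\triangleright f, \tag{I}$$

$$\tau(\delta X_1\circ\cdots\circ\delta X_n)=0\qquad(n\ge1). \tag{II}$$

By (1), identity (I) is the Leibniz rule Div(fX) = f Div X + X▷f for Div = τ∘d.

**Theorem.**

**(a)** *(A,L) is a tracial post-Lie–Rinehart algebra, with a trace satisfying (I), (II), and τ(s)=⟨s⟩ for s∈V.*

**(b)** *Let (R,K) be any tracial post-Lie–Rinehart algebra and F: C→K any map. There is a unique morphism Φ: (A,L)→(R,K) that extends F and preserves the traces of aromatic words.*

**(c)** *Φ is tracial if and only if (I) and (II) hold for arguments in the image of Φ.*

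*In particular, (A,L) is free on C in the category of tracial post-Lie–Rinehart algebras satisfying (I) and (II), with tracial morphisms.*

The parenthetical "(epi-)" in the statement of [BMV] cannot mean that Φ is onto K, as F=0 shows.

## 3. Proof

### 3.1 The algebra of marked elements

Let 𝔤⁺⊃𝔤 be the free post-Lie algebra on C⊔{×}. Let M⊂𝔤⁺ consist of the elements that are linear combinations of marked forests. It has the basis

$$[t_1,[t_2,\dots,[t_n,s]\dots]],\qquad n\ge0, \tag{5}$$

where the tᵢ are unmarked trees and s is a marked tree, possibly ×. These elements span by the Jacobi identity. They are independent because t₁⋯tₙs is the only forest in the expansion of (5) whose last tree is marked.

Under substitution, M is an associative algebra with unit ×, acting on 𝔤 and on 𝔤⁺. For x∈𝔤 it contains the elements

$$dx:=\times\triangleright x,\qquad \delta x:=[x,\times].$$

The notation is consistent, since by (3)

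$$dx\circ y=y\triangleright x,\qquad \delta x\circ y=[x,y]\qquad(y\in\mathfrak g^+). \tag{6}$$

Let D⊂M be the unital subalgebra generated by the δt, for trees t. The element (5) is δt₁∘⋯∘δtₙ∘s. Hence D is free on the δt, and

$$M=D\oplus DV,\qquad DV\cong D\otimes V.$$

Here and below we often omit ∘. Since V is a right ideal, DV is a two-sided ideal. The identities δ[x,y] = δx δy − δy δx and d[x,y] = δx dy − δy dx show that δx∈D and dx∈DV for all x∈𝔤. Thus every aromatic word lies in DV.

**Lemma 1.** *Every s∈V is a linear combination of aromatic words. Consequently the dx and δx generate the unital algebra M.*

*Proof.* Let s be a marked tree, and use induction on its size.

If × is not a child of the root, s is a product of two smaller trees in V.

If s = B_c(×v), then s = d(B_c(v)) − B_c(×▷v) by (3). The last term is a sum of trees of the same size as s, covered by the first case.

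Otherwise s = B_c(u t × v), with t a tree and u,v forests, and

$$s=B_c(u\times v)\circ\delta t+B_c(u\times t\,v).$$

The first tree on the right is smaller. The second has fewer branches to the left of ×, so induction on that number finishes the proof. ∎

**Lemma 2.** *If 0≠m∈M, then m∘t≠0 for every sufficiently large unmarked tree t.*

*Proof.* Let t have n vertices, more than any forest f occurring in m. Then f∘t has fewer than 2n vertices.

Call a vertex together with all its descendants a full subtree. Distinct full subtrees of equal size are disjoint. So the inserted t is the only full subtree of f∘t of size n, and f can be recovered from f∘t. No cancellation can therefore occur in m∘t. ∎

Thus M is a subalgebra of End_k(𝔤). For x∈𝔤 and m∈M, define

$$\nabla_xm=x\triangleright m-m\circ(x\triangleright\times).$$

This grafts x at every vertex of m except ×, so ∇ₓ preserves M, D and V.

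For y∈𝔤, each vertex of m∘y comes either from an unmarked vertex of m or from y. Hence

$$x\triangleright(m\circ y)=(\nabla_xm)\circ y+m\circ(x\triangleright y).$$

So ∇ₓ is the commutator with x▷ in End_k(𝔤). It is therefore a derivation of M, and x↦∇ₓ is a representation of (𝔤,⟦ , ⟧). The induced representation on V/[V,V], and then on A, is the grafting action of Section 2.

### 3.2 Proof of (a)

Axiom (P1) is immediate from (4). The difference of the two sides of (P2) is A-bilinear in X and Y, so it suffices to take X,Y∈𝔤. Then (P2) holds because A and 𝔤, and hence A⊗𝔤, are representations of (𝔤,⟦ , ⟧).

**The trace on M.** Define τ: M→A by

$$\tau(p)=0,\qquad \tau(ps)=\langle sp\rangle\qquad(p\in D,\ s\in V).$$

It is cyclic. Indeed it vanishes on the subalgebra D, and for p,q∈D and s,s′∈V,

$$\tau(ps\cdot q)=\langle sqp\rangle=\tau(q\cdot ps),$$

$$\tau(ps\cdot qs')=\langle sq\cdot s'p\rangle=\langle s'p\cdot sq\rangle=\tau(qs'\cdot ps).$$

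It is invariant, because ∇ₓ preserves D and

$$\tau(\nabla_x(ps))=\langle s\,\nabla_xp+(\nabla_xs)\,p\rangle=x\triangleright\langle sp\rangle .$$

**The trace on finite-rank operators.** Let J be the ideal of End_A(L) spanned by the operators X⊗ω. Since L is a free A-module, the sum of the diagonal entries is well defined on J, and it gives Tr(X⊗ω)=ω(X).

For any u∈End_A(L), both u∘(X⊗ω) and (X⊗ω)∘u have trace ω(uX). Moreover,

$$\nabla_Y(X\otimes\omega)=(Y\triangleright X)\otimes\omega+X\otimes\omega',\qquad \omega'(Z)=Y\triangleright\omega(Z)-\omega(Y\triangleright Z).$$

This operator lies in J and has trace Y▷ω(X). So Tr is invariant.

**Adding the two traces.** The natural map (A⊗M)⊕J→End_A(L) is injective. To see this, write a nonzero element of A⊗M as Σaᵢ⊗mᵢ, with the aᵢ linearly independent over k. By Lemma 2, it sends every large tree t to a nonzero element of $A\otimes\mathfrak g_{\ge|t|}$, where degree counts vertices. An element of J, however, has its whole image in some $A\otimes\mathfrak g_{\le n}$.

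Thus (A⊗M)⊕J is a subalgebra of End_A(L). It is stable under ∇, since $\nabla_{ax}=a\nabla_x$. The A-linear map τ⊕Tr is cyclic and invariant on it, by the two preceding computations.

By (1) this subalgebra contains El(L), and by Lemma 1 we have V⊂El(L). Restricting τ⊕Tr to El(L) gives the required trace. Identities (I) and (II) hold by construction. ∎

This is the trace of [BMV]. It closes a marked tree into an aroma, and its value on brackets containing such a tree is forced by cyclicity. An aroma with a free edge, multiplied by a tree t, is a rank-one operator, and Tr inserts t at that edge. Finally, [BMV] prescribes τ(δX)=0 and does not list longer products of δ's. We have given these trace zero too.

### 3.3 Proof of (b)

By the free post-Lie theorem, F extends uniquely to a post-Lie morphism φ: 𝔤→K. For each Z∈K, it extends further to $\varphi_Z:\mathfrak g^+\to K$ with $\varphi_Z(\times)=Z$. Define

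$$\psi(m)(Z)=\varphi_Z(m)\qquad(m\in M).$$

If w is a word with arguments in 𝔤, repeated use of (6) gives $\varphi_Z(w\circ y)=w^\varphi(\varphi_Z y)$. Taking y=× gives $\psi(w)=w^\varphi$. By Lemma 1 and linearity, ψ(V)⊂El(K), ψ(M)⊂k·id+El(K), and

$$\varphi_Z(m\circ y)=\psi(m)(\varphi_Z y)\qquad(m\in M,\ y\in\mathfrak g^+). \tag{7}$$

Taking y∈M in (7) shows that ψ is an algebra morphism. Applying $\varphi_Z$ to the definition of ∇ₓm, and using (7) with y=x▷×, gives

$$\psi(\nabla_xm)=\nabla_{\varphi x}\,\psi(m). \tag{8}$$

Since the trace of K is cyclic, the formulas

$$\Phi\langle s\rangle=\tau(\psi s),\qquad \Phi(ax)=\Phi(a)\varphi(x) \tag{9}$$

define an algebra morphism A→R and a linear map L→K. By (8) and invariance,

$$\Phi(x\triangleright\langle s\rangle)=\tau(\psi\nabla_xs)=\tau(\nabla_{\varphi x}\psi s)=\varphi x\triangleright\Phi\langle s\rangle .$$

The Leibniz rule extends this identity from aromas to all of A. The formulas (4) hold in every post-Lie–Rinehart algebra, so Φ is a morphism.

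For p∈D and s∈V,

$$\Phi(\tau(ps))=\tau(\psi s\,\psi p)=\tau(\psi(ps)).$$

Aromatic words lie in DV, so their traces are preserved.

For uniqueness, any morphism extending F equals φ on 𝔤. If it preserves the traces of aromatic words, Lemma 1 forces the first formula in (9). This determines it on A, and hence on L. ∎

### 3.4 Proof of (c)

If Φ is tracial, it carries the identities (I) and (II) of (A,L) to its image. For (I), use X⊗df = d(fX) − f dX.

Conversely, suppose that both identities hold on the image. Let w be any word. Write its arguments as sums of elements ax, and expand w and $w^\Phi$ in parallel using (1). Up to a coefficient in A, each term of w is a product of factors dx, δx and x⊗da. The corresponding term of $w^\Phi$ has the factors dΦx, δΦx and Φx⊗dΦa. The map Φ intertwines each factor with its counterpart.

There are three kinds of terms.

- An aromatic word has its trace preserved, by (b).
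- A product of δ's has trace zero on both sides, by (II).
- Any other term can be rotated cyclically, on both sides, into the form u∘(x⊗da) = Y⊗da with Y=u(x). Its counterpart is ΦY⊗dΦa. By (I), their traces are Y▷a and ΦY▷Φa = Φ(Y▷a).

Hence Φ is tracial. Any tracial morphism extending F equals Φ by (b), so the last assertion of the theorem follows too. ∎

## 4. The two identities cannot be dropped

Take C={c}. In each example below, (b) and (c) show that no tracial morphism extends F.

**Failure of (I).** Let R=k[z] and K=R∂, with zero bracket, f∂▷g = fg′ and f∂▷g∂ = fg′∂. Then End_R(K)=R, and τ(u)=2u is R-linear, cyclic and invariant. Identity (II) holds.

Put F(c)=X=z²∂. The image of Φ contains f=τ(dX)=4z. But τ(X⊗df)=8z², whereas X▷f=4z².

**Failure of (II).** Let R=k, and let K have basis e,e′ with [e,e′]=e′. Take ▷=0 and the matrix trace. Identity (I) holds. For F(c)=λe with λ≠0, we have τ(δF(c))=λ≠0.

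No other assignment of traces to the products of δ's in (A,L) repairs this example. All operators dX on K vanish, so Φ kills every aroma. Thus Φ(τ(δc)) would be independent of λ.

Identity (I) holds for the usual trace on any finitely generated projective module, and so for vector bundles. Identity (II) is a real restriction: for n=2 it requires the Killing form to vanish. The same proof shows which scalars must be added to remove it.

**Corollary.** *Let D₊⊂D be the span of the nonempty products of the δt, so that D₊/[D₊,D₊] has as a basis the nonempty cyclic words in planar trees. Put*

$$A'=\operatorname{Sym}\big(V/[V,V]\ \oplus\ D_+/[D_+,D_+]\big).$$

*Then (A′, A′⊗𝔤) is free on C in the category of tracial post-Lie–Rinehart algebras satisfying (I), with tracial morphisms.*

*Proof.* The derivations ∇ₓ preserve D₊, so 𝔤 acts on A′.

In §3.2, define τ(p) for p∈D₊ to be its class ⟨p⟩ in D₊/[D₊,D₊], instead of zero. This is still cyclic and invariant on D, and the rest of the construction is unchanged.

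In §3.3, also put Φ⟨p⟩=τ(ψp). This value is forced for a tracial morphism. It is well defined by cyclicity, and compatible with ▷ by (8).

The traces of products of δ's are now preserved by definition, so §3.4 applies without (II). ∎

## References

[BLS] A. Busnot Laurent, Y. Li and Y. Sheng, *Post-Hopf algebroids, post-Lie-Rinehart algebras and geometric numerical integration*, arXiv:2512.21971.

[BMV] A. Busnot Laurent, H. Munthe-Kaas and Venkatesh G. S., *The free tracial post-Lie-Rinehart algebra of planar aromatic trees for the design of divergence-free Lie-group methods*, arXiv:2603.28437.

[D] V. Dotsenko, *Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads*, arXiv:2311.18594.

[FMM] G. Fløystad, D. Manchon and H. Z. Munthe-Kaas, *The universal pre-Lie-Rinehart algebras of aromatic trees*, Springer Proc. Math. Stat. 366 (2021), 137–159; arXiv:2002.05718.

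[ML] H. Z. Munthe-Kaas and A. Lundervold, *On post-Lie algebras, Lie–Butcher series and moving frames*, Found. Comput. Math. 13 (2013), 583–613; arXiv:1203.4738.

[P] G. Powell, *On derivations of free algebras over operads and the generalized divergence*, arXiv:2105.09123.

[R] L. Rahm, *The universal post-Lie-Rinehart algebra of planar aromatic trees*, arXiv:2601.18528.

[V] B. Vallette, *Homology of generalized partition posets*, J. Pure Appl. Algebra 208 (2007), 699–725.
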